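\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cP{\mathcal P}\def\cV{\mathcal V}
\def\TC{\mathrm{TC}}\def\E{\mathbb E}

\title{Single-exponential Erd\H os-Szekeres bounds for arrays of dimension at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M_d(n)$ and $L_d(n)$ be the least $N$ such that every $d$-dimensional array of distinct reals with side $N$ has a monotone, respectively lex-monotone, subarray with side $n$. These numbers were introduced by Fishburn and Graham. Both are at least exponential for $d\ge2$, but for $d\ge 3$ the best published upper bounds are doubly exponential for $M_d$ and triply exponential for $L_d$. We prove that $M_4(n)\le L_4(n)\le 2^{n^C}$ for an absolute constant $C$. This determines the tower height of both functions in all dimensions up to four. The main tool is a Ramsey multiplicity theorem for arrays supported on the cliques of a sparse graph.
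\end{abstract}

\section{Introduction}

Erd\H os and Szekeres~\cite{ES} proved that every sequence of $(n-1)^2+1$ distinct reals has a monotone subsequence of length $n$. Fishburn and Graham~\cite{FG} extended this to higher dimensions.

\begin{definition}
An \emph{array} of dimension $d$ and side $N$ is an injection $f:[N]^d\to\mathbb R$. A \emph{subarray} of side $n$ is its restriction to a product of $n$-sets. A subarray is \emph{monotone} if, for each direction, the lines in that direction are all increasing or all decreasing. It is \emph{lex-monotone} if, after permuting the axes and reversing some of them, $f$ increases in the lexicographic order. Let $M_d(n)$ and $L_d(n)$ be the least $N$ that forces a monotone, respectively lex-monotone, subarray of side $n$.
\end{definition}

Clearly $M_d(n)\le L_d(n)$, and a random array shows that $M_d(n)\ge 2^{c_dn^{d-1}\log n}$ for fixed $d\ge2$ and large $n$. The upper bounds in~\cite{FG} are of Ackermann type. Buci\'c, Sudakov and Tran~\cite{BST} reduced them to towers of bounded height. Gir\~ao, Kronenberg and Scott~\cite{GKS} then proved
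$$M_d(n)\le 2^{n^{C_dn^{d-1}}}\qquad\hbox{and, for $d\ge 3$,}\qquad L_d(n)\le 2^{2^{2^{C_dn^{d-2}}}},$$
and raised the remaining gap between singly and doubly exponential bounds for $M_d$. \c{C}i\c{c}eksiz, Jin, R\"aty and Tomon~\cite{CJRT} closed this gap for $d=2$ by showing that $M_2(n)\le 2^{O(n^4\log^2n)}$. We close it for both functions in every dimension up to four.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that $M_d(n)\le L_d(n)\le 2^{n^C}$ for all $d\le 4$ and $n\ge 2$.
\end{theorem}

The four-dimensional case rests on a counting statement in lower dimensions, which has to hold inside sparse graphs.

\begin{definition}
A $d$-dimensional \emph{host} $\nu$ consists of a finite set $\Omega$ and nonnegative weights $\nu_0(\xi)$, $\nu_i(\xi,x)$ and $\nu_{ij}(\xi,x,y)$, where $\xi\in\Omega$, $x,y\in[N]$ and $1\le i<j\le d$. A \emph{pattern} is a graph whose vertices have types in $[d]$, with no edge inside a type. A \emph{copy} of a pattern is an element $\xi\in\Omega$ together with an arbitrary map from the vertices to $[N]$. Its \emph{weight} is $\nu_0(\xi)$ times the product of the weights of its vertices and edges. The \emph{mass} of a family of copies is their total weight. The host is \emph{$(K,s)$-bounded} if, for every pattern with at most $K$ vertices, including the empty one, the family of all copies has mass at most $2^s$.
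\end{definition}

In the \emph{uniform} host $\nu_0=1/|\Omega|$, $\nu_i=1/N$ and $\nu_{ij}=1$, so mass is density.

\begin{definition}
A \emph{cell} $(\xi,x_1,\dots,x_d)$ is a copy of the clique with one vertex of each type. Let $f$ be a real function on a set $G$ of cells. An \emph{$i$-tie} is a copy of the complete $d$-partite pattern with two vertices of type $i$ and one of each other type, whose two cells lie in $G$ and have the same value. A \emph{lex grid} is a copy of the complete $d$-partite pattern with vertices $1,\dots,n$ of each type, whose cells lie in $G$ and have strictly increasing values when $[n]^d$ is listed lexicographically, for some order of priority of the types.
\end{definition}

\begin{theorem}\label{mult}
There is an absolute constant $C$ such that the following holds for $d\le 3$, $n\ge2$ and $s\ge1$. Suppose that the host is $(n^C,s)$-bounded, that $G$ has mass at least $2^{-s}$, and that the $i$-ties of $f$ have mass at most $2^{-n^Cs}$ for each $i$. Then the lex grids have mass at least $2^{-n^Cs}$.
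\end{theorem}

One step of our proof resembles Mubayi's argument bounding the ordered Ramsey number of the square of a path~\cite{M}. He uses Ramsey multiplicity to find a pair of vertices lying in many monochromatic copies of $K_4$, and then applies induction in the common neighborhood of that pair. In Lemma~\ref{split} a lex grid in some of the directions plays the role of the pair, and induction supplies the other directions. The difficulty here is that the relevant neighborhoods are sparse, which is the reason for hosts.

Several ideas are borrowed. Bounded hosts are a weak form of the linear forms condition in~\cite{CFZ}. Lemma~\ref{chain} is a labeling argument in the style of Seidenberg~\cite{S}. Lemma~\ref{fix} uses dependent random choice~\cite{FS}, in the spirit of the sifting of Kelley and Meka~\cite{KM}. The entropy step in Lemma~\ref{exchange} is a form of correlation rounding~\cite{BRS}.

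We have not optimized $C$, and we do not settle the case $d\ge5$. The obstacle is that Lemma~\ref{fix} handles only functions of two coordinates.

\section{Proof of Theorem~\ref{mult}}

Logarithms are to base $2$, and $x_{-i}$ denotes all coordinates except $x_i$. Both theorems are proved by contradiction, from a sequence of instances in which they fail with $C\to\infty$. All quantities, including $n$, vary along this sequence, and asymptotic notation refers to it. We freely discard finitely many terms and pass to subsequences. Put $\rho=\lfloor n^{\sqrt C}\rfloor$, and write $a\ll b$ if $b/a=n^{\omega(1)}$.

Let $t\gg1$ be an integer. A family is \emph{$t$-dense} if its mass is at least $2^{-r}$ for some $r\ll t$. It is \emph{$t$-rare} if its mass is at most $2^{-t/n^{O(1)}}$. No family is both, and a family that lacks one property has the other along a subsequence.

Let $H_0$ be an induced subpattern of $H$, let $\psi$ be a copy of $H_0$, and let $\cA$ be a family of copies of $H$. The \emph{extension mass} of $\cA$ over $\psi$ is the total weight of the members of $\cA$ extending $\psi$, with the factors belonging to $\psi$ omitted.

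\begin{lemma}\label{holder}
Suppose that $\nu$ is $(K,s)$-bounded, $r\ge2$ and $r|V(H)|\le K$.

{\rm (a)} If a family of copies of $H_0$ has mass $b$, then the copies of $H$ extending its members have mass at most $(2^sb)^{1/2}$.

{\rm (b)} Glue $r$ copies of $H$ along $H_0$. If $\cA$ has mass $a$, then the copies of the glued pattern whose $r$ parts all lie in $\cA$ have mass at least $a^r2^{-(r-1)s}$.
\end{lemma}
\proof Apply Cauchy-Schwarz for (a), and H\"older's inequality for (b), to the extension mass as a function of $\psi$. Its weighted $r$th moment is a mass of copies of the glued pattern. \qed
\medskip

Thus, if $s\ll t$, extensions of $t$-rare families are $t$-rare, and restrictions and bounded gluings of $t$-dense families are $t$-dense.

The \emph{link} of a pattern $H_0$, in a set $S$ of directions, is the following host. Its set $\Omega$ consists of the copies of $H_0$, and $\nu_0$ is their weight. The weight of a vertex of type $i\in S$ is multiplied by the weights of its edges to all vertices of $H_0$ of other types. Edge weights do not change. A copy of $H$ in the link is a copy of the join of $H$ and $H_0$, with the same weight. Hence the link is $(K-|V(H_0)|,s)$-bounded.

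A \emph{chain} is a sequence of $n$ vectors that is strictly increasing in every coordinate.

\begin{lemma}\label{chain}
A finite set $\cV\subset\mathbb R^m$ with no chain can be colored with $mn$ colors so that, on each color class, one coordinate is a function of the others. This coordinate depends only on the color.
\end{lemma}
\proof Consider walks in $\cV$ whose $r$th step increases coordinate $r\bmod m$ and changes no other. A walk with $m(n-1)$ steps contains a chain. Color each vector by the largest number of steps in a walk ending at it. If two vectors of color $r$ differed only in coordinate $r+1\bmod m$, then the larger one would end a walk with $r+1$ steps. \qed

\begin{definition}
We call $(\nu,G,f)$ a \emph{counterexample at scale $t$} if there are $s\ge1$ and $K=\rho^{\omega(1)}$ with $s\ll t\le\rho s$ such that $\nu$ is $(K,s)$-bounded, $G$ has mass at least $2^{-s}$, and the lex grids and the ties of $f$ in each direction have mass at most $2^{-Kt}$.
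\end{definition}

It is then a counterexample at every scale $\tau$ with $s\ll\tau\le t$. It remains a counterexample if we pass to a $t$-dense subset of $G$, or to a $t$-dense set of cells over $G$ in the link, in all directions, of a pattern with $n^{O(1)}$ vertices. Functions are always pulled back to the new host.

In Lemmas~\ref{split}--\ref{finish} we assume that $2\le d\le4$ and that Theorem~\ref{mult} is known in dimensions less than $d$. A function $W$ is a \emph{coarsening} of $f$ if $W(p)<W(q)$ implies $f(p)<f(q)$ for cells with the same $\xi$. It is \emph{independent of $i$} on a set if it is a function of $(\xi,x_{-i})$ there.

\begin{lemma}\label{split}
Let $W$ be a coarsening of $f$ in a counterexample at scale $t$. If the ties of $W$ are not $t$-rare in some direction, then along a subsequence $W$ is independent of every direction on a $t$-dense subset of $G$. Consequently, if they are $t$-rare in one direction, then they are $t$-rare in all directions.
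\end{lemma}
\proof Suppose that the $i$-ties of $W$ are $t$-dense. On each line in direction $i$, keep only the cells with the value of $W$ of largest extension mass. The pairs consisting of a kept cell and any cell of $G$ on its line have at least the mass of the $i$-ties. By Lemma~\ref{holder}(a) the kept cells form a $t$-dense set, and $W$ is independent of $i$ on it.

Repeating this, we reach a $t$-dense set $G'$ and a proper subset $S\subset[d]$ such that, on $G'$, the ties of $W$ are $t$-rare in the directions in $S$ and $W$ is independent of the other directions. We must show that $S$ is empty. Suppose it is not.

Apply Theorem~\ref{mult} to $f$ in the directions outside $S$, in the link of a clique with types $S$. We obtain a $t$-dense family of triples $(\xi,x_S,B)$ such that $B$ forms a lex grid in $G'$ together with $x_S$. We may assume that the order of priority is the same throughout the family. Since $W$ is constant on $\{x_S\}\times B$, it defines a function on these triples.

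Now regard the triples as cells in the link of $B$, in the directions $S$. The ties of $W$ among them restrict to ties in $G'$, so they are $t$-rare. Theorem~\ref{mult} gives a $t$-dense family of lex grids $A$ for $W$ in this link. Each $A\times B$ is a lex grid for $f$, with the directions in $S$ taking priority. This is a contradiction.

The last assertion holds because independence of $i$ on a $t$-dense set gives a $t$-dense family of $i$-ties, by Lemma~\ref{holder}(b). \qed
\medskip

Fix an initial counterexample at scale $t$, and discard its cells of weight zero. For $p\in G$, let $r(p)$ be the proportion, by mass, of cells with smaller $f$-value among the cells of $G$ with the same $\xi$. The \emph{window} $W_\tau(p)=\lfloor 2^\tau r(p)\rfloor$ is a coarsening of $f$ with at most $2^\tau$ values. Windows always refer to the initial counterexample.

\begin{lemma}\label{windows}
If $s\ll\tau\le t$, then the ties of $W_\tau$ are $\tau$-rare in every direction.
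\end{lemma}
\proof By a \emph{pair} we mean a copy of two disjoint cliques, with no edges between them, that forms two cells of $G$. The pairs with equal $W_\tau$ and different $f$ have mass at most $2^{1-\tau+s}$. The pairs with equal $f$ are also $\tau$-rare. Otherwise, gluing along all vertices but one and then restricting would give a $\tau$-dense family of ties of $f$. So the pairs with equal $W_\tau$ are $\tau$-rare.

If the lemma fails, then by Lemma~\ref{split} $W_\tau$ is independent of every direction on a $\tau$-dense set $G'$. Start with the family $G'$ and two marked cells $p=q$. For $i=1,\dots,d$ in turn, glue two copies of the current pattern along the vertices of $q$ not of type $i$. Mark $p$ in the first copy and $q$ in the second. By Lemma~\ref{holder}(b) we end with a $\tau$-dense family in which $p$ and $q$ have no common pattern vertex and $W_\tau(p)=W_\tau(q)$. Glue once more, along $q$, and restrict to the two copies of $p$. This gives a $\tau$-dense family of pairs with equal $W_\tau$, a contradiction. \qed
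\medskip

This property is inherited by subsets and links. The next lemma shows that a window is determined by nearby windows.

\begin{lemma}\label{refs}
Let $G_1$ be a $t$-dense subset of the initial set $G$, and let $j\in[d]$. In the link of a pattern with at most $3n$ vertices, there is a $t$-dense set of cells $p$ over $G_1$ on which $W_t(p)$ is a function of $\xi$, $x_{-j}$ and the values of $W_t$ at no more than $n^3$ \emph{reference cells}. Each reference cell lies in $G_1$. It is obtained from $p$ by replacing a prescribed nonempty set of coordinates, other than $x_j$, by prescribed vertices of the link.
\end{lemma}
\proof Increase $s$ so that $G_1$ has mass at least $2^{-s}$, and put $t_0=\lfloor\sqrt{st}\rfloor$. A \emph{plate} is a copy of the complete $d$-partite pattern with one vertex of type $j$ and $n$ of each other type. Its \emph{base} is obtained by deleting the vertex of type $j$. Its \emph{$\tau$-profile} is the vector of values of $W_\tau$ on its cells.

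By Lemma~\ref{windows} and Theorem~\ref{mult} in the link of a vertex of type $j$, the plates in $G_1$ that are lex grids for $W_{t_0}$ form a $t$-dense family. A $t$-dense subfamily $\cP$ has a common $t_0$-profile. If $n$ plates of $\cP$ have the same base and their $t$-profiles form a chain, then together they form a lex grid for $f$, with $j$ of lowest priority.

Let $\delta=2^{-2n^3t}$. Over each base, delete the $t$-profiles of extension mass less than $\delta$. This removes mass at most $2^{s+n^3t}\delta$. The bases over which a chain remains have mass at most $\delta^{-n}2^{-Kt}$, and we delete all plates over them. Both deleted families are $t$-rare.

Apply Lemma~\ref{chain} over each remaining base and keep the color of largest mass. On a $t$-dense family, the entry of the $t$-profile at one fixed position is then a function of the base and the other entries. Take the link of the vertices outside the cell at that position. \qed
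\medskip

We now show that a function of two coordinates can be made constant, at the price of changing the host.

\begin{lemma}\label{fix}
Consider a counterexample at scale $t$ in which the ties of a coarsening $W$ are $t$-rare in every direction. Let $T$ be a proper subset of $[d]$ of size $1$ or $2$. Let $v$ be a function on $G$ that depends only on $(\xi,x_T)$ and takes at most $2^{\rho^{O(1)}t}$ values. Then there is a counterexample at scale $t$, whose cells map to cells of $G$ by a map $\Omega'\to\Omega$, in which $v$ is constant and the ties of $W$ are again $t$-rare in every direction.
\end{lemma}
\proof Choose $i\notin T$, and let $b$ be the mass of the $i$-ties of $W$. Call $(\xi,x_T)$ a \emph{face}. A face is \emph{good} if $G$ has extension mass at least $2^{-2s-1}$ over it and the $i$-ties have extension mass at most $b^{1/2}$. The faces violating the first condition carry at most half the mass of $G$, and those violating the second are $t$-rare. So the good faces are $t$-dense. Hence $v$ is constant on a set $E$ of good faces of mass at least $2^{-\lambda}$, where $s\le\lambda\le\rho^{O(1)}s$.

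Choose an integer $k=\rho^{\omega(1)}$ with $k=K^{o(1)}$, and put $Q=2^{k^6\lambda}$.
\medskip

{\bf Claim.} There are $m\le k^4$ and a host $\nu'$ with $\Omega'=\Omega\times[N]^m$, differing from $\nu$ only in $\nu_0$ and the weights with types inside $T$, that has the following properties.

(i) The faces have total mass in $[1/2,1]$, and only faces over $E$ have positive weight.

(ii) Every pattern with at most $k$ vertices, all of types in $T$, has mass at most $2^s$.

(iii) If $H$ has at most $k$ vertices, then the $\nu'$-weight of a copy of $H$ is at most $Q^{3k^2}$ times the $\nu$-weight of the corresponding copy of a pattern $H^+$. Here $H^+$ consists of $H$, as an induced subpattern, and $m$ further vertices.
\medskip

{\bf Proof of Claim.} First let $T=\{1,2\}$, and put $g=\nu_{12}1_E$. Let $F(m)$ be the mass of the copies of $K_{m,k}$, with $m$ vertices of type $1$ and $k$ of type $2$, whose edges all lie in $E$. For $1\le m\le k^5$, Lemma~\ref{holder}(b) gives $2^{-3km\lambda}\le F(m)\le 2^s$. The function $\log F$ is convex, so for $m\le 2k^4$ its increments are nondecreasing and lie in $[-3k\lambda,3k\lambda]$. For some $m\in\{k,2k,\dots,k^4\}$, the increments at $m$ and $m+k$ therefore differ by at most $6\lambda/k^2\le s/k$. With $\mu=F(m+1)/F(m)$, this gives
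\begin{equation}\label{stable}
F(m+k)\le 2^s\mu^kF(m).
\end{equation}
For $\xi'=(\xi,x^1,\dots,x^m)$, suppress $\xi$ from the notation and put
$$h(y)=\nu_2(y)\prod_{r}g(x^r,y),\qquad q=\sum_yh(y),\qquad p(x)=\frac1q\sum_yh(y)g(x,y).$$
With the convention $0/0=0$, define
$$\nu'_0=\frac{q^k\nu_0\prod_r\nu_1(x^r)}{F(m)},\qquad \nu'_2=\frac hq,\qquad \nu'_1=\frac{\nu_1p^k}{\mu},\qquad \nu'_{12}=\frac gp .$$
Choose $\xi'$ from the probability distribution $\nu'_0$, and then $y_1,\dots,y_k$ independently from $\nu'_2$. The random variable $D=\sum_x\nu'_1(x)\prod_r\nu'_{12}(x,y_r)$ satisfies $\E D^j=F(m+j)/(\mu^jF(m))$. Thus the faces have mass $\E D=1$, and $\E D^k\le2^s$ by~(\ref{stable}).

In a pattern as in (ii), summing over a vertex of type $1$ gives the conditional expectation of $D$ given $\xi'$ and its neighbors. This is because $\sum_y\nu'_2(y)\nu'_{12}(x,y)=1$ whenever $p(x)>0$. The inequalities of H\"older and Jensen now give (ii).

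Finally, set $\nu'_0=0$ unless $1/Q\le q\le Q$, and set $\nu'_1(x)=0$ unless $p(x)q\le Q$. The faces with $q>Q$, and those with $pq>Q$, each had mass at most $2^s/(QF(m+1))$, as one sees by adding one more vertex of type $2$ to the pattern. The event $q<1/Q$ had probability at most $2^s/(QF(m))$. By Cauchy-Schwarz its faces had mass at most $2^s(QF(m))^{-1/2}$. Since $F(m),F(m+1)\ge2^{-4k^5\lambda}$, (i) follows.

For (iii), let $H^+$ have $m$ new vertices of type $1$, joined to all vertices of type $2$. The ratio of the weights is at most $Q^{k+1}$, times a factor of at most $Q^{2k+1}$ for each vertex of $H$ of type $1$. This proves (iii).

If $T=\{2\}$, take $m=0$ and $q=\sum_y\nu_2(y)1_E$. Put $\nu'_0=\nu_0q/{\rm mass}(E)$ and $\nu'_2=\nu_21_E/q$. Then set $\nu'_0=0$ unless $1/Q\le q\le Q$, which removes mass at most $2^{1+s+\lambda}/Q$. Properties (i)--(iii) are immediate.
\medskip

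We check that $\nu'$ is $(k,2s+1)$-bounded. Let $H$ have at most $k$ vertices, let $H_0$ be its part with types in $T$, and let $U(\psi)$ be the extension mass of all copies of $H$ over a copy $\psi$ of $H_0$. This quantity is the same in both hosts. By (ii), the $\psi$ with $U\le2^s$ contribute at most $2^{2s}$. Put $r=k^9$. By (iii), and by the boundedness of $\nu$ applied to $H_0^+$ with $r$ extensions attached, the remaining $\psi$ contribute at most $Q^{3k^2}2^{-s(r-1)}2^s\le1$.

Let $G'$ consist of the cells over $G$ whose faces lie over $E$. By (i) and goodness, $G'$ has mass at least $2^{-2s-2}$, and the $i$-ties of $W$ in $G'$ have mass at most $b^{1/2}$. By (iii) and Lemma~\ref{holder}(a), the lex grids and the ties of $f$ have mass at most $Q^{3k^2}2^{(s-Kt)/2}\le2^{-kt}$. So we have a counterexample at scale $t$, with $k$ and $2s+2$ in place of $K$ and $s$. The $i$-ties of $W$ are $t$-rare, and by Lemma~\ref{split} so are its ties in all other directions. \qed

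\begin{lemma}\label{finish}
There is no counterexample at scale $t$ with a coarsening $W$, a direction $j$, and functions $v_1,\dots,v_m$, $m=O(1)$, satisfying all of the following.

{\rm (a)} The ties of $W$ are $t$-rare in every direction.

{\rm (b)} Each $v_r$ takes at most $2^{\rho^{O(1)}t}$ values and is a function of $\xi,v_1,\dots,v_{r-1}$ and a fixed set of at most $\min(2,d-1)$ coordinates.

{\rm (c)} $W$ is a function of $\xi$, $x_{-j}$ and $v_1,\dots,v_m$.
\end{lemma}
\proof Use Lemma~\ref{fix} to make $v_1,\dots,v_m$ constant in turn. At the end $W$ is independent of $j$, so its $j$-ties are $t$-dense by Lemma~\ref{holder}(b). But Lemma~\ref{fix} keeps them $t$-rare. \qed
\bigskip

{\bf Proof of Theorem~\ref{mult}.} We use induction on $d$. If the theorem fails in dimension $d$ for every $C$, we obtain a counterexample at scale $t=\lfloor\rho s\rfloor$.

For $d=1$, the $n$-tuples from $G$ are $t$-dense by Lemma~\ref{holder}(b), and those containing a tie are $t$-rare. A fraction $1/n!$ of the others are increasing, which is a contradiction.

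For $d=2,3$, apply Lemma~\ref{refs} with $j=d$. For $i<d$, let $v_i$ list the values of $W_t$ at the reference cells in which $x_i$ has been replaced. Then $v_i$ depends only on $\xi$ and $x_{-i}$. Together with Lemma~\ref{windows}, this contradicts Lemma~\ref{finish}. \qed

\section{Proof of Theorem~\ref{main}}

By the Erd\H os-Szekeres theorem applied to each axis, a lex grid of side $(n-1)^2+1$ contains a lex-monotone subarray of side $n$. So it suffices to find a lex grid of side $n$. For $d\le3$ this is Theorem~\ref{mult} in the uniform host, where the ties have mass $1/N$.

Suppose that for every $C$ there is an array $f$ on $[N]^4$, with $N\ge2^{n^C}$, that has no lex grid. In the uniform host this is a counterexample at every scale $\tau$ with $1\ll\tau\le\rho$. Lemmas~\ref{windows} and~\ref{refs} apply at each of these scales. After applying Lemma~\ref{refs} we may fix the vertices of the link, by averaging, and so remain in $[N]^4$.

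The reference values in Lemma~\ref{refs} now depend on three coordinates. We will compute them from functions of two coordinates.

\begin{definition}
A triple of directions is \emph{$\tau$-reducible} on $G\subset[N]^4$ if it can be labeled $\{i,i',j\}$ so that, on $G$, the window $W_\tau$ is a function of $x_{-j}$, $u(x_{-i})$ and $u'(x_{-i'})$, where $u$ and $u'$ each take at most $2^{\rho^2}$ values.
\end{definition}

This property passes to subsets of $G$. The next lemma says, roughly, that at most one triple is irreducible. We name the coordinates $x,y,z,w$, in any order.

\begin{lemma}\label{exchange}
Let $t=\rho/n^{O(1)}$ with $t\le\rho$, and let $G$ be $t$-dense. Suppose that every subset of $G$ on which $\{x,y,w\}$ is $\rho$-reducible has density at most $2^{-n^5t}$. Then $\{x,y,z\}$ is $t$-reducible on a $t$-dense subset of $G$.
\end{lemma}
\proof Write $W=W_t$ and $W^*=W_\rho$. Apply Lemma~\ref{refs} in direction $w$ at both scales. After shrinking $G$, we may assume that on $G$
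$$W=F\bigl(x,y,z,a(x,y,w),b(x,z,w),c(y,z,w)\bigr),$$
where $a,b,c$ each take at most $2^{n^3t}$ values. We may also assume that $W^*$ has such a representation, with functions $a^*,b^*,c^*$ that each take at most $2^{n^3\rho}$ values. Let $G$ have density at least $2^{-s}$, where $1\le s\ll t$. Choose a multiple $m$ of $n$ with $1\ll m=(t/s)^{o(1)}$, and put
$$k=m^3+m,\qquad t_0=\lfloor\sqrt{st}\rfloor,\qquad \ell=2n^3\rho,\qquad h=\lceil t/\sqrt m\rceil,\qquad M=2^h.$$
Then $m^{O(1)}t_0\ll t$, $h\ll t$ and $\ell/m\ll h$.

Let $\cP$ be the family of $(X,Y,z,w)$, with $X,Y\in[N]^k$, such that $X\times Y\times\{z\}\times\{w\}$ lies in $G$ and becomes a two-dimensional lex grid for $W_{t_0}$ after reordering $X$ and $Y$. By Lemma~\ref{windows} and Theorem~\ref{mult}, with $k$ in place of $n$, this family is $t$-dense. Choose $(X,Y,z,w)\in\cP$ uniformly. The distribution is invariant under permuting $X$ and $Y$. A subscript $ij$ denotes evaluation at $(x_i,y_j,z,w)$. Let $\gamma$ be the matrix of values of $W_{t_0}$.

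We first find a square of cells on which $W^*$ is nearly independent. We then use it to find sequences of values of $w$ that serve many values of $z$.
\medskip

{\bf A nearly independent square.} For a family of random variables, write $\TC$ for the sum of their entropies minus their joint entropy. Applying a function to each variable separately does not increase $\TC$. Let $\varphi(p)$ be the entropy of $a^*_{11}$ given $X$, $Y$, all $a_{ij}$, and the other $a^*_{ij}$ with $i,j\le p$. This function is nonincreasing and lies in $[0,\ell]$. So $\varphi(p)-\varphi(p+m)\le\ell/m^2$ for some $p\le m^3$.

Let $J=\{p,\dots,p+m-1\}^2$. Let $\theta$ consist of $X$, $Y$, all $a_{ij}$, and the $a^*_{ij}$ with $(i,j)\in[p+m-1]^2\setminus J$. Note that $\theta$ is a function of $(X,Y,w)$. By symmetry, each $a^*_{ij}$ with $(i,j)\in J$ has entropy at most $\varphi(p)$ given $\theta$. Its entropy is at least $\varphi(p+m)$ given also the other entries in $J$. Hence $\TC(a^*_J\mid\theta)\le\ell$.

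Let $\beta$ list the values of $b,b^*$ on the rows of $J$ and of $c,c^*$ on its columns, and put $\eta=(z,\beta,\gamma)$. Since $\cP$ is $t$-dense, $I(w;z\mid X,Y)\ll t$. Thus
$$I(w;\eta\mid\theta)\le I(w;z\mid X,Y)+H(\beta)+H(\gamma)\le3m\ell,$$
and so $\TC(a^*_J\mid\theta,\eta)\le4m\ell$. Given $(\theta,\eta)$, the vector $W_J$ is determined, and for $(i,j)\in J$ the value $W^*_{ij}$ is a function of $a^*_{ij}$.

Fix $(i,j)\in J$. Let $\delta$ be the probability that the value taken by $W^*_{ij}$ has conditional probability greater than $1/M$ given $(\theta,\eta)$. Some function of $(\theta,\eta)$ equals $W^*_{ij}$ with probability at least $\delta/M$. Fix suitable values of $a_{ij}$, of $\gamma$, and of all entries of $X,Y$ other than $x_i,y_j$. What remains of $(\theta,\eta)$ is $(x_i,y_j,z)$ together with data that does not involve $x_i$ and data that does not involve $y_j$. These data have at most $\rho^2$ bits. So $\{x,y,w\}$ is $\rho$-reducible on a subset of $G$ of density at least $\delta2^{-n^3t-t}$. The hypothesis gives $\delta\le2^{-t}$.

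Let $Q_{ij}$ be the integer part of $M$ times the conditional probability, given $(\theta,\eta)$, of a value of $W^*_{ij}$ smaller than the one taken. Each of its at most $M$ classes has conditional probability at most $1/M$ plus that of its largest value. Therefore, with probability at least $1-2\delta$, the class that occurs has conditional probability at most $2/M$. This gives $H(Q_{ij}\mid\theta,\eta)\ge h-2$. With $\epsilon=1/(16n^2)$, we conclude that
\begin{equation}\label{ent}
H(Q_J\mid\theta,\eta)\ge m^2(h-2)-4m\ell\ge(1-\epsilon/2)m^2h .
\end{equation}

{\bf Chains in direction $w$.} Let $\cA$ be the set of all $w\in[N]$ consistent with $\theta$. Given $(\theta,\eta)$, the variable $w$ is uniform on a subset $\cC$ of $\cA$. Call $(\theta,\eta)$ \emph{good} if $|\cC|\ge2^{-3m\ell}|\cA|$ and the conditional entropy of $Q_J$ is at least $(1-\epsilon)m^2h$. The tuples violating the first condition have density at most $2^{-3m\ell}$ times the number of values of $(\beta,\gamma)$, so they form less than a quarter of $\cP$. By~(\ref{ent}) the second condition holds with probability at least $1/2$. So $(\theta,\eta)$ is good with probability at least $1/4$.

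Fix a good $(\theta,\eta)$. The values of $Q_J$ of probability at least $M^{-2m^2}$ number at least $M^{(1-\epsilon)m^2}/4$. Put $r=\lceil4\epsilon m^2\rceil$. We claim that $n$ of these vectors form a chain on some $I\subset J$ with $|J\setminus I|\le r$. Otherwise we could apply Lemma~\ref{chain} $r$ times, each time keeping the largest color class and deleting its determined coordinate. This would bound their number by $M^{m^2-r}(m^2n)^r\le M^{(1-2\epsilon)m^2}$, a contradiction.

Call $B\in\cC^n$ a \emph{stack} if $W^*$ is strictly increasing along $B$ at every position of some such $I$. A uniformly random $B\in\cA^n$ is a stack with probability at least
$$\pi=2^{-3nm\ell}M^{-2nm^2},\qquad\hbox{where}\quad \log(1/\pi)\ll m^2t .$$
For each $\theta$, choose a list of $\lceil1/\pi\rceil$ random members of $\cA^n$. There is a choice of the lists such that, with probability at least $1/8$, the pair $(\theta,\eta)$ has a stack in the list of $\theta$. Assign to each such pair one stack $B$ and its set $I$.
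\medskip

{\bf No chains in direction $z$.} Tile $J$ by $n\times n$ blocks. At least half of the blocks lie inside $I$. Fix $\theta$, $\gamma$, $B$ and $I$, and consider the vectors $W_J$ arising from the $\eta$ with these data. They contain no chain on any block inside $I$. Indeed, the rows and columns of that block, the $n$ values of $z$ in the chain, and $B$ would form a lex grid for $f$. In this grid, $\gamma$ orders the cells with different $(x,y)$. For fixed $(x,y)$, the window $W$ increases with $z$ and is constant along $B$. For fixed $(x,y,z)$, the window $W^*$ increases along $B$.

Apply Lemma~\ref{chain} on each block inside $I$. Restrict to the most likely value of $\gamma$, $I$ and the list of colors. The resulting subfamily of $\cP$ is still $t$-dense, since the number of possibilities is $2^{m^{O(1)}t_0}$. For it there is a fixed set $D\subset J$, with $|D|\ge m^2/(2n^2)$, such that $W_D$ is a function of $\theta$, $W_{J\setminus D}$ and the position of $B$ in its list. Under the uniform distribution on this subfamily,
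$$H(W_D\mid\theta,W_{J\setminus D})\le\log\lceil1/\pi\rceil\ll m^2t .$$
By the chain rule, some $(i,j)\in D$ satisfies $H(W_{ij}\mid\theta,W_{J\setminus\{(i,j)\}})\ll t$. The most likely value of a random variable is taken with probability at least $2^{-H}$. So, by convexity, on a $t$-dense subfamily $W_{ij}$ is a function of $\theta$ and the other entries of $W_J$.

Fix suitable values of all entries of $X,Y$ other than $x_i,y_j$. Then $\theta$ is a function of $(x_i,y_j,w)$. The entries of $W_J$ outside row $i$ do not involve $x_i$, and the other entries of row $i$ do not involve $y_j$. Together they have at most $m^2t\le\rho^2$ bits. Thus $\{x,y,z\}$ is $t$-reducible on a $t$-dense subset of $G$. \qed
\bigskip

{\bf Proof of Theorem~\ref{main}.} We first find a scale $t$, a $t$-dense set $G$ and a direction $j$ such that all three triples containing $j$ are $t$-reducible on $G$. Starting from $[N]^4$, pass to $\rho$-dense subsets, along subsequences, for as long as this makes a further triple $\rho$-reducible. If all four triples become reducible, take $t=\rho$.

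Otherwise there are a triple $S$ and a constant $c$ such that every subset of the current set on which $S$ is $\rho$-reducible has density at most $2^{-\rho/n^c}$. Put $t=\lfloor\rho/n^{c+5}\rfloor$. Each of the other three triples shares two directions with $S$, so three applications of Lemma~\ref{exchange} make them all $t$-reducible. These are the triples containing the direction $j\notin S$.

Now apply Lemma~\ref{refs} to $G$ in direction $j$, and fix the vertices of the link. Let $q=q(p)\in G$ be a reference cell. Some coordinate $i\ne j$ of $q$ is constant, and the triple $[4]\setminus\{i\}$ is $t$-reducible on $G$. The two corresponding values $u(q)$ and $u'(q)$ each omit one further coordinate, so each depends on at most two coordinates of $p$. Moreover, $W_t(q)$ is a function of $u(q)$, $u'(q)$ and at most two coordinates of $p$.

Group all the values $u(q),u'(q)$ according to the pair of coordinates on which they depend, forming functions $v_1,\dots,v_6$. Group the values $W_t(q)$ in the same way, forming $v_7,\dots,v_{12}$. Each $v_r$ takes at most $2^{2n^3\rho^2}$ values, and $W_t(p)$ is a function of $x_{-j}$ and $v_7,\dots,v_{12}$. By Lemma~\ref{windows}, the ties of $W_t$ are $t$-rare in every direction. This contradicts Lemma~\ref{finish}. \qed

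\begin{thebibliography}{99}

\bibitem{BRS} B. Barak, P. Raghavendra, D. Steurer, Rounding semidefinite programming hierarchies via global correlation, Proc. 52nd FOCS (2011).

\bibitem{BST} M. Buci\'c, B. Sudakov, T. Tran, Erd\H os-Szekeres theorem for multidimensional arrays, J. Eur. Math. Soc. 25 (2023), 2927--2947.

\bibitem{CJRT} R. A. \c{C}i\c{c}eksiz, Z. Jin, E. R\"aty, I. Tomon, Exponential Erd\H os-Szekeres theorem for matrices, arXiv:2305.07003.

\bibitem{CFZ} D. Conlon, J. Fox, Y. Zhao, A relative Szemer\'edi theorem, Geom. Funct. Anal. 25 (2015), 733--762.

\bibitem{ES} P. Erd\H os, G. Szekeres, A combinatorial problem in geometry, Compositio Math. 2 (1935), 463--470.

\bibitem{FG} P. C. Fishburn, R. L. Graham, Lexicographic Ramsey theory, J. Combin. Theory Ser. A 62 (1993), 280--298.

\bibitem{FS} J. Fox, B. Sudakov, Dependent random choice, Random Structures Algorithms 38 (2011), 68--99.

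\bibitem{GKS} A. Gir\~ao, G. Kronenberg, A. Scott, A multidimensional Ramsey theorem, Discrete Analysis 2024:21.

\bibitem{KM} Z. Kelley, R. Meka, Strong bounds for 3-progressions, Proc. 64th FOCS (2023).

\bibitem{M} D. Mubayi, Variants of the Erd\H os-Szekeres and Erd\H os-Hajnal Ramsey problems, European J. Combin. 62 (2017).

\bibitem{S} A. Seidenberg, A simple proof of a theorem of Erd\H os and Szekeres, J. London Math. Soc. 34 (1959), 352.

\end{thebibliography}
\end{document}
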